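\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,230mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ac}{\textup{!`}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\flip}{flip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Batalin-Vilkovisky structures for AS-regular algebras]
{Koszul duality and Batalin-Vilkovisky structures for arbitrary
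Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an Artin-Schelter regular algebra with semisimple Nakayama
automorphism, Koszul or not and over any field, has the same Batalin-Vilkovisky
algebra on Hochschild cohomology as its differential graded Koszul dual. We then
prove a converse. For an algebra generated in degree one over an algebraically
closed field, the Nakayama automorphism is semisimple if and only if the
Hochschild cohomology of every scalar skew polynomial extension admits a
Batalin-Vilkovisky operator. In characteristic zero, testing the algebra itself
suffices in dimension two, but not in dimension three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 2019, Liu \cite{Liu} compared two Batalin-Vilkovisky (BV) structures that come
from twisted Poincar\'e duality. The first, due to Kowalzig and Kr\"ahmer
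\cite{KK2}, lives on the Hochschild cohomology of an Artin-Schelter (AS) regular
algebra $A$ whose Nakayama automorphism $\sigma$ is semisimple. The second, due to
Lambre, Zhou and Zimmermann \cite{LZZ} and to Volkov \cite{Vo}, is its counterpart
for Frobenius algebras. Liu proved that Koszul duality carries one to the other
under three hypotheses: the field has characteristic zero, $A$ is Koszul, and
$\sigma$ is semisimple. In this paper we remove the first two hypotheses, show that
the third cannot be removed, and prove a converse.

Let us first say what replaces the quadratic dual. By a \emph{dg Koszul dual} $A^!$
of $A$ we mean the dual of a $\sigma$-stable dg subcoalgebra $C$ of the bar
construction $\Ba A$ whose inclusion is a quasi-isomorphism. Its cohomology is
$\mathrm{Ext}_A(k,k)$. One can always choose $A^!$ finite dimensional, and if $A$ is
Koszul one can choose the quadratic dual.

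\begin{theorem}\label{main}
Let $A$ be an AS-regular algebra over any field, with Nakayama automorphism
$\sigma$, and let $A^!$ be a dg Koszul dual of $A$. Then $A^!$ is Frobenius up to
homotopy, with Nakayama automorphism the transpose of $\sigma$, and there is an
isomorphism of Gerstenhaber algebras
\[
\Phi:\HH^\bullet(A)\longrightarrow\HH^\bullet(A^!).
\]
If $\sigma$ is semisimple, then the dual of the twisted Connes operator of $A^!$
makes $\HH^\bullet(A^!)$ a BV algebra, and $\Phi$ is an isomorphism of BV algebras
for the Kowalzig-Kr\"ahmer structure on $\HH^\bullet(A)$.
\end{theorem}

Here $A$ need not be noetherian or generated in degree one. The theorem covers, for
example, the graded noetherian down-up algebras, whose relations are cubic.

Without semisimplicity neither construction applies, but some other operator might
take their place. We say that an algebra \emph{has the BV property} if the
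Gerstenhaber algebra structure on its Hochschild cohomology admits any BV operator
at all. By Theorem \ref{main}, $A$ has this property if and only if $A^!$ does. For
$\lambda\in k^\times$, let $A[t;\lambda]$ be the skew polynomial extension with $t$
of degree one and $ta=\lambda^m at$ for $a\in A_m$.

\begin{theorem}\label{converse}
Let $A$ be an AS-regular algebra generated by $A_1$, over a field $k$ of any
characteristic.
\begin{enumerate}
\item If $\sigma|_{A_1}$ has a Jordan block of size at least two with eigenvalue
$1$, then $A$ does not have the BV property. In particular, if $\sigma$ is
unipotent, then $A$ has the BV property if and only if $\sigma=\mathrm{id}$.
\item If $k$ is algebraically closed, then $\sigma$ is semisimple if and only if
$A[t;\lambda]$ has the BV property for every $\lambda\in k^\times$.
\end{enumerate}
\end{theorem}

One may hope to replace the family in (2) by $A$ alone. In characteristic zero,
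dimension three is exactly where this first fails.

\begin{theorem}\label{lowdim}
\begin{enumerate}
\item Suppose $\operatorname{char}k\ne2$. An AS-regular algebra $A$ of dimension two
generated by $A_1$ has the BV property if and only if $\sigma$ is semisimple.
\item Suppose $\operatorname{char}k=0$. The algebra
\begin{equation}\label{example}
k\langle x,y,z\rangle/(yz+zy-2xz,\ \ xz+zx,\ \ yx-xy-x^2-z^2)
\end{equation}
is noetherian, Koszul and AS-regular of dimension three. It has the BV property,
although its Nakayama automorphism is not semisimple.
\end{enumerate}
\end{theorem}

We do not obtain a criterion for the BV property of a single algebra of dimension
three or more.

Theorem \ref{main} continues a line of earlier work. The isomorphism of Gerstenhaber
algebras is due to Keller \cite{Ke} and to F\'elix, Menichi and Thomas \cite{FMT},
and Herscovich \cite{He} extended it to the untwisted differential calculus. The BV
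structures were compared by Chen, Yang and Zhou \cite{CYZ} for Koszul Calabi-Yau
algebras, and by Han, Liu and Wang \cite{HLW} for symmetric dg algebras and their
Calabi-Yau duals. In both cases the twist is trivial. The twisted comparison of
\cite{Liu} and its Poisson analogues \cite{CLYZ,CZ} assume diagonalizability. Our
proof of Theorem \ref{main} follows \cite{Liu} in passing through the Hochschild
complex of a cobar construction, and it treats the bracket as in \cite{FMT}. The
additional step is to obtain the Frobenius structure of $A^!$ from the fundamental
class of $A$. Theorems \ref{converse} and \ref{lowdim} have, to our knowledge, no
counterpart in these papers.

Our method also bears on the question of \cite{LZZ} whether every Frobenius algebra
has the BV property. Bian, Itagaki, Kou, Lyu and Zhou \cite{BIKLZ} proved it for
self-injective Nakayama algebras. For a negative answer in general they cite the
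computation of Herscovich and Li \cite{HL} for the twelve-dimensional Fomin-Kirillov
algebra. In \S\ref{ordinary} we give counterexamples over every field, including, in
characteristic different from two, one of the least possible dimension, four.

\begin{notation}
The field $k$ is arbitrary unless stated otherwise. Vector spaces carry a
cohomological degree $|\cdot|$ and a weight $\wt$, and the Koszul sign rule refers to
the degree only. From now on the grading of an AS-regular algebra is its weight, and
the algebra sits in degree zero. We write $\Hom$ for the span of the maps that are
homogeneous in both gradings, and $V^*=\Hom(V,k)$. Transposes are given by
$f^*(\xi)=(-1)^{|f||\xi|}\xi f$, so that $(fg)^*=(-1)^{|f||g|}g^*f^*$. The suspension
$s$ has degree $-1$. A dg algebra or coalgebra $k\oplus\bar R$ is \emph{connected} if
each weight component is finite dimensional and the weights of $\bar R$ are all
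positive or all negative. Augmentations and counits are denoted by $\varepsilon$.
Automorphisms preserve both gradings, and \emph{semisimple} means diagonalizable
over the algebraic closure of $k$.
\end{notation}

\section{Preliminaries on twisted Hochschild complexes}

In this section, we describe Hochschild chains and cochains by twisting cochains, so
that one construction serves both $A$ and $A^!$. For bar and cobar constructions we
refer to \cite[Chapter 2]{LV}.

\subsection{Twisting cochains}

Let $C$ be a connected dg coalgebra and $R$ a connected dg algebra. Write
$c'\otimes c''$ for the coproduct of $c$. Then $\Hom(C,R)$ is a dg algebra with
differential $\partial$ and product $(f\cup g)(c)=(-1)^{|g||c'|}f(c')g(c'')$. The
complex $R\otimes C$ is a dg bimodule over it:
\begin{align*}
f\cdot(r\otimes c)&=(-1)^{|c''|(|r|+|c'|)}f(c'')r\otimes c',&
(r\otimes c)\cdot f&=(-1)^{|f||c|}rf(c')\otimes c''.
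\end{align*}
A \emph{twisting cochain} is an element $\tau$ of degree $1$ and weight $0$ with
$\partial\tau+\tau\cup\tau=0$. Replacing $\partial$ by $\partial+[\tau,-]$ gives a dg
algebra $\Hom^\tau(C,R)$. Suppose $\sigma$ acts by automorphisms on $R$ and $C$, with
$\sigma\tau=\tau\sigma$. Then $R\otimes C$ with the differential
\[
D\alpha=d\alpha+\tau\cdot\alpha-(-1)^{|\alpha|}\alpha\cdot(\sigma\tau)
\]
is a left dg module over $\Hom^\tau(C,R)$. We denote it by $\K(\tau)$. It has the
chain automorphism $T=\sigma\otimes\sigma$.

\begin{lemma}\label{compare}
Let $\rho:R\to R'$ and $j:C'\to C$ be $\sigma$-equivariant quasi-isomorphisms of
connected dg algebras and coalgebras. Then the induced maps
\[
\Hom^{\tau j}(C',R)\leftarrow\Hom^\tau(C,R)\to\Hom^{\rho\tau}(C,R'),\qquad
\K(\tau j)\to\K(\tau)\to\K(\rho\tau)
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Fix the total weight and filter by the weight of the coalgebra. The terms involving
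$\tau$ change that weight strictly, so the associated graded maps are the untwisted
ones, which are quasi-isomorphisms. The filtrations are finite on $\K$. On $\Hom$
they are descending, exhaustive and complete. The claim follows.
\end{proof}

\subsection{Hochschild complexes}

Let $\pi:\Ba R\to R$ be the universal twisting cochain, so that $\pi[r]=r$. The
normalized Hochschild complexes are
\[
\CH^\bullet(R)=\Hom^\pi(\Ba R,R),\qquad \CH_\bullet(R;R_\sigma)=\K(\pi).
\]
Here $R_\sigma$ is $R$ with the right action twisted by $\sigma$, and $\HH_p$ sits in
degree $-p$. The module structure is the cap product. For an AS-regular algebra, and
for a finite dimensional algebra in degree zero, our convention on $\Hom$ yields the
usual Hochschild cohomology, since these algebras have bimodule resolutions by
finitely generated graded projectives.

For a cochain $f$, let $\hat f$ be the coderivation of $\Ba R$ such that $\pi\hat f$
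is the $\bar R$-component of $f$. The Gerstenhaber bracket is
\[
\{f,g\}=f\hat g-(-1)^{(|f|-1)(|g|-1)}g\hat f.
\]
The twisted Connes operator is
\begin{equation}\label{connes}
\B(r_0\otimes[r_1|\cdots|r_p])=\sum_{i=0}^p\pm\,
1\otimes[r_{i+1}|\cdots|r_p|\bar r_0|\sigma r_1|\cdots|\sigma r_i],
\end{equation}
with the Koszul sign of the permutation of $s\bar r_0,sr_1,\dots,sr_p$. It commutes
with $T$ and satisfies the paracyclic identities $\B^2=0$ and $D\B+\B D=1-T$; see
\cite{GJ,KK2}. If $\sigma$ is semisimple, the complex is the direct sum of
$\ker(1-T)$ and $\operatorname{im}(1-T)$, and the second summand is acyclic. So every
class has a $T$-invariant representative, and $\B$ acts on $\HH_\bullet(R;R_\sigma)$
through these representatives.

\begin{definition}
A \emph{generator} of a Gerstenhaber algebra is a linear operator $\Delta$ of degree
$-1$ such that, for homogeneous $a$ and $b$,
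\begin{equation}\label{bv}
\{a,b\}=(-1)^{|a|+1}\big(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\big).
\end{equation}
A \emph{BV operator} is a generator with $\Delta^2=0$. Neither is required to
preserve weights.
\end{definition}

\section{Artin-Schelter regular algebras}

In this section, we state the results on AS-regular algebras that we use. A
positively graded connected algebra $A$ is \emph{AS-regular of dimension $n$} if it
has global dimension $n$ and $\mathrm{Ext}^\bullet_A(k,A)$ is one-dimensional and
concentrated in degree $n$. We impose no growth condition.

By \cite[Lemma 1.2]{RRZ}, this holds if and only if $A$ is homologically smooth and
$\mathrm{Ext}^\bullet_{A^e}(A,A^e)$ is concentrated in degree $n$, where it is
isomorphic to $A_\sigma$ with its generator in some weight $-\ell$. This determines
the graded automorphism $\sigma$, the \emph{Nakayama automorphism}, and the integer
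$\ell$.

\begin{theorem}[Van den Bergh \cite{VdB}; in this form \cite{KK1}]\label{duality}
There is a class $\omega\in\HH_n(A;A_\sigma)$ of weight $\ell$ such that, for every
bimodule $M$, the cap product with $\omega$ is an isomorphism
\[
\HH^\bullet(A;M)\longrightarrow\HH_{n-\bullet}(A;M\otimes_AA_\sigma).
\]
\end{theorem}

Since $\HH^0(A)$ is $k$ in weight zero, $\omega$ is unique up to a scalar.

\begin{theorem}[Kowalzig-Kr\"ahmer \cite{KK2}, Theorem 1.7]\label{kk}
If $\sigma$ is semisimple, then the formula $\Delta(a)\cdot\omega=\B(a\cdot\omega)$
defines a BV operator on $\HH^\bullet(A)$.
\end{theorem}

It does not matter whether the eigenvalues of $\sigma$ lie in $k$, because
\eqref{bv} can be checked after extending scalars. Sign conventions vary in the
literature. With ours, $\Delta$ is the divergence of polyvector fields when $A$ is a
polynomial ring.

\begin{remark}
Take $M=k$ in Theorem \ref{duality}. Since $\mathrm{Ext}_A(k,k)$ has weights at most
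$0$, the homology $\mathrm{Tor}^A(k,k)$ of $\Ba A$ has weights at most $\ell$. Hence
$C=(\Ba A)_{\le\ell}$ defines a finite dimensional dg Koszul dual.
\end{remark}

\section{Frobenius algebras up to homotopy}\label{frob}

In this section, we extend the operator of \cite{LZZ} to dg algebras and express it
on the cobar construction. Let $C$ be a connected dg coalgebra in non-negative
weights, with an automorphism $\sigma$. Put
\[
E=C^*,\qquad \nu=\sigma^*,\qquad W=s^{-1}\bar C,\qquad F=\Omega C.
\]
Thus $F$ is the free algebra on $W$, and $\sigma$ acts on it. Let $\iota:C\to F$ be
the universal twisting cochain. It restricts to a bijection $\bar C\to W$, whose
inverse we denote by $s$.

\subsection{The dual Connes operator}

The complex $\CH^\bullet(E;E^*_\nu)=\Hom(\Ba E,E^*)$ is dual to the Hochschild chain
complex of ${}_\nu E$, the bimodule $E$ with left action twisted by $\nu$. On this
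chain complex the Connes operator reads
\begin{equation}\label{connesE}
\B(\xi_0\otimes[\xi_1|\cdots|\xi_p])=\sum_{i=0}^p\pm\,
1\otimes[\nu\xi_{i+1}|\cdots|\nu\xi_p|\bar\xi_0|\xi_1|\cdots|\xi_i].
\end{equation}
On invariant chains this is \eqref{connes}, transported along
${}_\nu E\cong E_{\nu^{-1}}$. If $\nu$ is semisimple, the transpose $\B^*$ therefore
acts on $\HH^\bullet(E;E^*_\nu)$.

\begin{definition}\label{homfrob}
We call $E$ \emph{Frobenius up to homotopy, with Nakayama automorphism $\nu$}, if
there is a homogeneous cocycle $\omega^!\in\CH^\bullet(E;E^*_\nu)$ whose value
$\chi\in E^*$ on the empty word gives a quasi-isomorphism $\xi\mapsto\xi\cdot\chi$
from $E$ to a shift of $E^*$.
\end{definition}

In other words, $\omega^!$ is an isomorphism from $E$ to a shift of $E^*_\nu$ in the
derived category of bimodules. So the cup product with $\omega^!$ is a bijection
$\HH^\bullet(E)\to\HH^\bullet(E;E_\nu^*)$. For semisimple $\nu$ we define $\Delta^!$
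on $\HH^\bullet(E)$ by
\begin{equation}\label{deltaE}
\Delta^!(a)\cup\omega^!=\B^*(a\cup\omega^!).
\end{equation}
If $E$ is a Frobenius algebra and $\omega^!=\chi$ is its Frobenius form, this is the
operator of \cite{LZZ}, in the graded form used in \cite{Liu}.

\subsection{Description on the cobar construction}

The transpose $\iota^*:F^*\to E$ is a twisting cochain, and $F^*$ is cofree on $W^*$.
Hence $\iota^*$ identifies $F^*$ with $\Ba E$, and becomes $\pi$ under this
identification. Transposition then gives isomorphisms
\begin{equation}\label{ident}
\Hom^\iota(C,F)\cong\CH^\bullet(E),\qquad
\K(\iota)=F\otimes C\cong\Hom(F^*,E^*)=\CH^\bullet(E;E^*_\nu).
\end{equation}
The first is an isomorphism of dg algebras. The second is one of dg modules, where
cochains act by the cup product. Indeed, the two actions on $F\otimes C$ become left
and right convolution, and $(\sigma\iota)^*=\nu\pi$.

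For $f\in\Hom(C,F)$, let $\theta_f$ be the derivation of $F$ with $\theta_f\iota=f$ on
$\bar C$, and put
\[
\{f,g\}_F=\theta_fg-(-1)^{(|f|-1)(|g|-1)}\theta_gf .
\]
Define $\beta$ on $F\otimes C$ to be zero on $F\otimes\bar C$ and $(1\otimes s)N$ on
$F\otimes1=F$. Here $N:F\to F\otimes W$ is given, with Koszul signs, by
\[
N(v_1\cdots v_p)=\sum_{i=1}^p\pm\,v_{i+1}\cdots v_p\,
\sigma(v_1\cdots v_{i-1})\otimes v_i\qquad(v_i\in W).
\]

\begin{lemma}\label{signs}
Under \eqref{ident}, the Gerstenhaber bracket of $E$ is $-\{-,-\}_F$, and $\B^*$ is
$-\beta$.
\end{lemma}

\begin{proof}
The $\bar E$-component of $f^*$ is $(\theta_f\iota)^*=(-1)^{|f|-1}\pi\theta_f^*$, and
$\theta_f^*$ is a coderivation. Thus $\widehat{f^*}=(-1)^{|f|-1}\theta_f^*$, and
\[
(\theta_fg)^*=(-1)^{(|f|-1)(|g|-1)}g^*\widehat{f^*}.
\]
This gives $(\{f,g\}_F)^*=-\{f^*,g^*\}$.

The operator \eqref{connesE} first applies $\pi^{-1}:\bar E\to W^*$ to $\bar\xi_0$,
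and then sums the twisted cyclic permutations. That sum is $N^*$. Transposing
$\iota s=\mathrm{id}_W$, in which both factors are odd, gives $s^*=-\pi^{-1}$. Hence
$\beta^*=-\B$.
\end{proof}

\section{Koszul duality without the Koszul property}

In this section, we prove Theorem \ref{main}. Let $A$ be AS-regular, and let
$j:C\to\Ba A$ be the inclusion that defines $A^!=E=C^*$. We keep the notation of
\S\ref{frob}. The twisting cochains $\pi j$ and $\iota$ induce maps
\[
\rho:F\to A,\qquad\eta:C\to\Ba F,\qquad\text{with }(\Ba\rho)\eta=j.
\]
Both are $\sigma$-equivariant quasi-isomorphisms. Indeed, $\Omega\Ba A\to A$ is a
quasi-isomorphism, and $\Omega$ and $\Ba$ preserve quasi-isomorphisms of connected
objects, because the filtration by word length is finite in each weight. Moreover,
$\rho$ is surjective since $A$ has zero differential.

By Lemma \ref{compare} we have quasi-isomorphisms
\[
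\CH^\bullet(A)\to\Hom^{\pi j}(C,A)\leftarrow\Hom^\iota(C,F),\qquad
\K(\iota)\to\K(\pi j)\to\CH_\bullet(A;A_\sigma).
\]
Together with \eqref{ident}, they give an algebra isomorphism
$\Phi_0:\HH^\bullet(A)\to\HH^\bullet(E)$ and a bijection
$\Psi:\HH^\bullet(E;E^*_\nu)\to\HH_{-\bullet}(A;A_\sigma)$. The action of cochains on
chains is natural in the algebra and in the coalgebra, so
\begin{equation}\label{module}
\Psi(\Phi_0(a)\cup\alpha)=a\cdot\Psi(\alpha).
\end{equation}

\subsection{The fundamental class}

\begin{proposition}\label{class}
The class $\omega^!=\Psi^{-1}(\omega)$ makes $E$ Frobenius up to homotopy, with
Nakayama automorphism $\nu$. Up to a scalar, it is the only homogeneous class that
does so.
\end{proposition}

\begin{proof}
Represent $\omega^!$ by a cycle in $F\otimes C$. Its value on the empty word is
$\chi=(\varepsilon\otimes1)\omega^!$. The cycle $(\rho\otimes j)\omega^!$ represents
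$\omega$, and $\varepsilon\otimes1$ sends it to $j(\chi)$. For $M=k$, Theorem
\ref{duality} says that $\xi\mapsto\xi\cdot j(\chi)$ is a quasi-isomorphism from
$(\Ba A)^*$ to a shift of $\Ba A$. This map factors as
\[
(\Ba A)^*\xrightarrow{\ j^*\ }E\xrightarrow{\ \cdot\chi\ }C\xrightarrow{\ j\ }\Ba A,
\]
so the middle arrow is a quasi-isomorphism.

For any class as in Definition \ref{homfrob}, the element $\chi$ spans the component
of highest weight of $\mathrm H(C)$. So the class has degree $-n$ and weight $\ell$.
By $\Psi$ and Theorem \ref{duality}, the space of classes of that degree and weight
is one-dimensional.
\end{proof}

In particular, $\Delta^!$ depends only on the pair $(E,\nu)$.

\begin{remark}\label{koszulcase}
Suppose $A$ is Koszul and $C=A^{\ac}$ is its Koszul dual coalgebra. Then $\ell=n$. On
$F\otimes C$, degree plus weight is the word length in $W$, so
$\omega^!=1\otimes\chi$ with $\chi\in C_n$. Thus $\omega^!$ is the Frobenius form of
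the quadratic dual, and Theorem \ref{main} specializes to the theorem of \cite{Liu}.
We also see that $\omega$ is represented by $1\otimes j(\chi)$.
\end{remark}

\subsection{Two comparison lemmas}

\begin{lemma}\label{bracket}
The map $\Phi_0$ takes the Gerstenhaber bracket of $A$ to $\{-,-\}_F$.
\end{lemma}

\begin{proof}
Consider the complex of pairs $(f,g)\in\CH^\bullet(F)\times\CH^\bullet(A)$ with
$\rho f=g\Ba\rho$. Such a pair satisfies $(\Ba\rho)\hat f=\hat g\Ba\rho$, so this
complex is closed under the bracket. It is the fibre product of two quasi-isomorphisms
to $\Hom^{\rho\pi}(\Ba F,A)$, one of which is surjective. Hence both projections are
quasi-isomorphisms, and they give an isomorphism $\HH^\bullet(A)\cong\HH^\bullet(F)$
that preserves brackets. Since $\rho f\eta=gj$, its composite with $f\mapsto f\eta$
is $\Phi_0$.

Let $L\subset\CH^\bullet(F)$ consist of the cochains $\theta\pi+u\varepsilon$, with
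$\theta$ a derivation of $F$ and $u\in F$. The differential sends $\theta\pi$ to
$[d,\theta]\pi$ and $u\varepsilon$ to $(du)\varepsilon-(-1)^{|u|}\mathrm{ad}_u\pi$, so
$L$ is a subcomplex. If $f=\theta\pi+u\varepsilon$, then $f\hat g=\theta g$ for every
cochain $g$. It follows that $L$ is closed under the bracket, and that
$\{f,g\}\eta=\{f\eta,g\eta\}_F$ for $f,g\in L$. Finally,
$f\eta=\theta\iota+u\varepsilon$ and $F$ is free on $W$, so $f\mapsto f\eta$ maps $L$
isomorphically onto $\Hom^\iota(C,F)$. By Lemma \ref{compare}, $L$ therefore computes
$\HH^\bullet(F)$, which finishes the proof.
\end{proof}

The next lemma uses a twisted form of the truncated Hochschild complex of Cuntz and
Quillen \cite{CQ}. For Koszul algebras, the map $q$ below is the map $q_2$ of
\cite{Liu}.

\begin{lemma}\label{operator}
If $\sigma$ is semisimple, then $\Psi\beta=\B\Psi$ on homology.
\end{lemma}

\begin{proof}
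On $\CH_\bullet(F;F_\sigma)=\bigoplus_pF\otimes(s\bar F)^{\otimes p}$ write
$D=D_0+D_1$, where $D_i$ lowers $p$ by $i$. Let $J$ be the sum of
$D_1(F\otimes(s\bar F)^{\otimes2})$ and of all summands with $p\ge2$. It is stable
under $D$, $T$ and $\B$. The quotient by $J$ is $F\oplus(F\otimes s\bar F)$ modulo the
relations
\begin{equation}\label{leibniz}
r\otimes[uv]=(-1)^{|u|}r\sigma(u)\otimes[v]+(-1)^{|v|(|r|+|u|-1)}vr\otimes[u].
\end{equation}
Its second summand is, up to a shift, $F_\sigma\otimes_{F^e}\Omega^1_F$. The bimodule
$\Omega^1_F$ of noncommutative one-forms is free on $W$, so this summand is
$F\otimes sW$.

For $c\in\bar C$, the element $\eta(c)$ is $[\iota c]$ plus longer words. Hence the
chain map
\[
\K(\iota)\xrightarrow{1\otimes\eta}\CH_\bullet(F;F_\sigma)\longrightarrow
\CH_\bullet(F;F_\sigma)/J
\]
is bijective. We obtain a $T$-equivariant chain map
$q:\CH_\bullet(F;F_\sigma)\to\K(\iota)$ with kernel $J$ and
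$q(1\otimes\eta)=\mathrm{id}$. By Lemma \ref{compare}, $q$ and $1\otimes\eta$ are
mutually inverse on homology.

The operator induced by $\B$ on the quotient vanishes on $F\otimes sW$, and it sends
$v_1\cdots v_p$ to the class of $1\otimes[v_1\cdots v_p]$. By repeated use of
\eqref{leibniz}, this class is $\beta(v_1\cdots v_p)$. So $q\B=\beta q$, and
$1\otimes\eta$ intertwines $\beta$ and $\B$ on homology. The map $\Psi$ is induced by
$1\otimes\eta$ followed by $\rho\otimes\Ba\rho$, and the latter commutes with $\B$ and
$T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{class}. Put $\Phi(a)=(-1)^{|a|}\Phi_0(a)$,
which is again an algebra isomorphism. Lemmas \ref{signs} and \ref{bracket} give
$\Phi_0\{a,b\}=-\{\Phi_0a,\Phi_0b\}$. The bracket has odd degree, so $\Phi$ preserves
it.

Now let $\sigma$ be semisimple. Lemmas \ref{signs} and \ref{operator} give
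$\Psi\B^*=-\B\Psi$. With \eqref{deltaE} and \eqref{module} we obtain
\[
\Psi\big(\Delta^!(\Phi_0a)\cup\omega^!\big)=-\B(a\cdot\omega)=-\Delta(a)\cdot\omega
=-\Psi\big(\Phi_0(\Delta a)\cup\omega^!\big).
\]
Hence $\Delta^!\Phi_0=-\Phi_0\Delta$, that is, $\Delta^!\Phi=\Phi\Delta$. Since
$\Delta$ is a BV operator by Theorem \ref{kk}, so is $\Delta^!$, and $\Phi$ is an
isomorphism of BV algebras.
\end{proof}

\section{Non-semisimple Nakayama automorphisms}

In this section, we find an obstruction to the existence of a generator and use it to
prove Theorem \ref{converse} and Theorem \ref{lowdim}(1).

\subsection{The Euler class}

The derivation $r\mapsto\wt(r)r$ defines a class $e\in\HH^1$ of weight zero, and
$\{e,a\}=\wt(a)a$ for every homogeneous class $a$. Formula \eqref{homotopy} below is
modelled on the homotopy formula for the Connes operator of a graded algebra
\cite{Go}. The point is that every generator is forced to satisfy it.

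\begin{lemma}\label{euler}
Let $H=\bigoplus_mH_m$ be a weight graded Gerstenhaber algebra with $H^0_0=k$, and let
$e\in H^1_0$ satisfy $\{e,a\}=\wt(a)a$. Suppose that $H_{-\ell}$ is one-dimensional
and that $H$ has a generator. If $a\in H_m$ satisfies $ea=0$, and $m+\ell\neq0$ in
$k$, then $a\in eH_m$.
\end{lemma}

\begin{proof}
Taking weight components in \eqref{bv} shows that the weight preserving part $\Delta$
of a generator is again a generator. Then $\Delta(e)$ is a scalar, and \eqref{bv}
gives
\[
(m+\Delta(e))\,a=\Delta(ea)+e\Delta(a)\qquad(a\in H_m).
\]
If $a$ spans $H_{-\ell}$, then $ea$ and $\Delta(a)$ vanish for degree reasons. Hence
$\Delta(e)=\ell$, and
\begin{equation}\label{homotopy}
(m+\ell)\,a=\Delta(ea)+e\Delta(a)\qquad(a\in H_m).
\end{equation}
The claim follows.
\end{proof}

The lemma applies to $\HH^\bullet(A)$ for every AS-regular algebra $A$ that has the BV
property. Indeed, by Theorem \ref{duality} the part of weight $-\ell$ is the homology
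of the weight zero part of $\CH_\bullet(A;A_\sigma)$, which is $k$.

\begin{proof}[Proof of Theorem \ref{converse}]
(1) By Theorem \ref{duality}, the part of $\HH^\bullet(A)$ of weight $1-\ell$ is
computed by the weight one part of $\CH_\bullet(A;A_\sigma)$. This is the two-term
complex $1\otimes sA_1\to A_1\otimes1$, in which
\[
D(1\otimes[x])=(x-\sigma x)\otimes1,\qquad e\cdot(1\otimes[x])=x\otimes1.
\]
By hypothesis there is a nonzero $x\in A_1$ that lies in both the kernel and the image
of $1-\sigma$. The cycle $1\otimes[x]$ defines a nonzero class that is annihilated by
$e$. This class is not a multiple of $e$, since the complex vanishes in degree $-2$.
Here $m+\ell=1$, so Lemma \ref{euler} shows that there is no generator.

If $\sigma$ is unipotent and not the identity, it has such a block, because $A_1$
generates $A$. If $\sigma=\mathrm{id}$, Theorem \ref{kk} applies.

(2) By \cite[Theorem 3.3]{LWW}, for an automorphism $g$ of $A$ the Ore extension
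$A[t;g]$ is twisted Calabi-Yau, with a Nakayama automorphism that restricts to
$g^{-1}\sigma$ on $A$. Inner automorphisms of a connected algebra do not change leading
terms. So $A[t;\lambda]$ is AS-regular, and its graded Nakayama automorphism
$\sigma_\lambda$ equals $\lambda^{-m}\sigma$ on $A_m$. The algebra $A[t;\lambda]$ has a
second grading, by the degree in $t$. Its bimodule $\mathrm{Ext}^{n+1}$ inherits this
grading, so $\sigma_\lambda$ preserves it, and $\sigma_\lambda(t)\in kt$.

If $\sigma$ is semisimple, then so is each $\sigma_\lambda$, and Theorem \ref{kk}
applies. Otherwise $\sigma|_{A_1}$ has a Jordan block of size at least two, with some
eigenvalue $\lambda$. Then part (1) applies to $A[t;\lambda]$.
\end{proof}

\subsection{Dimension two}

For the other eigenvalues we use Lemma \ref{euler} in weight zero. Given
$h\in\mathrm{End}(V)$ and $w\in V\otimes V$, write $h.w=(h\otimes1+1\otimes h)w$.

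\begin{lemma}\label{linear}
Let $k$ be algebraically closed with $\operatorname{char}k\ne2$, and let $V$ be finite
dimensional. Let $w\in V\otimes V$ be nondegenerate, and define $g\in\mathrm{GL}(V)$
by $\flip(w)=(g\otimes1)w$. If $g$ is not semisimple, then there are
$\varphi,h\in\mathrm{End}(V)$, with $\varphi$ nilpotent and nonzero, such that
\[
\varphi.w=0,\qquad(\varphi\otimes1)w=h.w .
\]
\end{lemma}

\begin{proof}
Flipping twice gives $(g\otimes g)w=w$. Hence $(u\otimes u)w=w$, where $u\neq1$ is the
unipotent part of $g$. Put $\varphi=u-u^{-1}$, so that $\varphi.w=0$. This operator is
a nilpotent polynomial in $g$. It is nonzero because $u+1$ is invertible.

Define $X^\dagger$ by $(1\otimes X)w=(X^\dagger\otimes1)w$. Then $\dagger$ is a trace
preserving anti-automorphism of $\mathrm{End}(V)$, and we must write $\varphi$ in the
form $h+h^\dagger$. It suffices to show that $\tr(Y\varphi)=0$ whenever $Y$ is
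orthogonal to all $h+h^\dagger$ for the trace form. Since
$\tr(Y(h+h^\dagger))=\tr((Y+Y^\dagger)h^\dagger)$, such a $Y$ satisfies $Y.w=0$.
Therefore
\[
0=Y.\flip(w)=([Y,g]\otimes1)w .
\]
So $Y$ commutes with $g$, and hence with $\varphi$. Thus $Y\varphi$ is nilpotent and
has trace zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowdim}(1)]
One direction is Theorem \ref{kk}. For the other, suppose that there is a generator
and that $\sigma$ is not semisimple. Both conditions survive extension of scalars, so
we may take $k$ algebraically closed.

By \cite{Zh}, $A$ is the quotient of the tensor algebra on $V=A_1$ by one
nondegenerate relation $w=\sum a_i\otimes b_i\in V\otimes V$. It is Koszul with
$\ell=2$. By Remark \ref{koszulcase}, $\sum1\otimes[a_i|b_i]$ is a cycle, which means
that $\flip(w)=-(\sigma\otimes1)w$. Take $\varphi$ and $h$ from Lemma \ref{linear}.
Since $\varphi.w=0$, the map $\varphi$ extends to a derivation of $A$.

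We compute in the dg algebra $\Hom^{\pi j}(A^{\ac},A)$, whose cohomology is
$\HH^\bullet(A)$. On the generator $\sum[a_i|b_i]$ of $A^{\ac}_2$, the cochain
$\varphi\cup e$ and the coboundary of $h$ take the values
\[
-\sum\varphi(a_i)b_i\qquad\text{and}\qquad-\sum\big(h(a_i)b_i+a_ih(b_i)\big).
\]
These agree, so $e\varphi=0$ in $\HH^2(A)$. Lemma \ref{euler}, with $m=0$, makes the
class of $\varphi$ a scalar multiple of $e$. There are no nonzero inner derivations of
weight zero, so $\varphi$ is a scalar on $V$. This is impossible for a nonzero
nilpotent operator.
\end{proof}

\begin{example}
The Jordan plane $k\langle x,y\rangle/(yx-xy-x^2)$ has $\sigma(x)=x$ and
$\sigma(y)=y+2x$. It therefore lacks the BV property when $\operatorname{char}k\ne2$.
The Lie structure of its Hochschild cohomology was studied in \cite{LS}.
\end{example}

\subsection{Ordinary Frobenius algebras}\label{ordinary}

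The algebra $A^!$ is not concentrated in degree zero. The question of \cite{LZZ}
concerns ordinary algebras, and the same arguments apply to them.

\begin{proposition}\label{frobobs}
Let $\Lambda=k\oplus\Lambda_1\oplus\dots\oplus\Lambda_\ell$, with $\Lambda_\ell\neq0$,
be a graded Frobenius algebra, placed in cohomological degree zero. Let $\nu$ be its
graded Nakayama automorphism.
\begin{enumerate}
\item If $\nu|_{\Lambda_1}$ has a Jordan block of size at least two with eigenvalue
$1$, then $\Lambda$ does not have the BV property.
\item If $\ell=2$ and $\operatorname{char}k\ne2$, then $\Lambda$ has the BV property if
and only if $\nu$ is semisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\Lambda_i$ the weight $-i$. Normalized $p$-cochains have weight at least
$p-\ell$. So the cohomology of weight $-\ell$ is the line $\Lambda_\ell$, and Lemma
\ref{euler} is available.

(1) In weight $1-\ell$ the cochain complex is
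$\Lambda_{\ell-1}\to\Hom(\Lambda_1,\Lambda_\ell)$. Identify the target with
$\Lambda_{\ell-1}$ by letting $y$ correspond to $x\mapsto xy$. Since
$yx=x\nu^{-1}(y)$, the differential becomes $1-\nu^{-1}$. Multiplication by $e$
becomes $-1$. On $\Lambda_{\ell-1}$, the map $\nu^{-1}$ is the transpose of
$\nu|_{\Lambda_1}$. We conclude as in the proof of Theorem \ref{converse}(1).

(2) If $\nu$ is semisimple, this is \cite[Theorem 4.1]{LZZ}. Otherwise extend scalars
and apply Lemma \ref{linear} to the multiplication form
$w\in\Lambda_1^*\otimes\Lambda_1^*$. Extend the transposes of $\varphi$ and $h$ by zero
on $k\oplus\Lambda_2$. Then $\varphi$ is a nonzero nilpotent derivation of weight
zero, and $\varphi\cup e$ is the coboundary of $h$ up to sign. As before, Lemma
\ref{euler} excludes a generator.
\end{proof}

\begin{example}
The Frobenius algebra $k\langle a,b\rangle/(a^2,\ ab+ba,\ b^2-ab)$ has dimension four,
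with $\nu(a)=-a$ and $\nu(b)=2a-b$. It lacks the BV property when
$\operatorname{char}k\neq2$. No smaller example exists: Frobenius algebras of dimension
at most three are commutative, hence symmetric, and symmetric algebras have the BV
property \cite{Tr}.

Over any field, let $U=k^2$ and let $g\ne1$ be a unipotent operator on $U$. Take
$\Lambda_1=U\oplus U^*$ and $\Lambda_2=k$. For $u\in U$ and $\xi\in U^*$ put
$u\xi=\xi(u)$ and $\xi u=\xi(gu)$, and let $UU=U^*U^*=0$. Then $\nu|_U=g$, so this
six-dimensional algebra lacks the BV property.
\end{example}

\section{An example in dimension three}

In this section, $\operatorname{char}k=0$ and $A$ is the algebra \eqref{example}. We
compute $\HH^\bullet(A)$ as a Gerstenhaber algebra and then write down a BV operator.

\subsection{The Nakayama automorphism}

The algebra $A$ is a graded Ore extension of $k\langle x,z\rangle/(xz+zx)$ by $y$. The
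automorphism is $x\mapsto x$, $z\mapsto-z$, and the skew derivation is
$x\mapsto x^2+z^2$, $z\mapsto2xz$. So $A$ is noetherian, Koszul and AS-regular, with
$n=\ell=3$.

Let $r_1,r_2,r_3$ be the relations, in the order of \eqref{example}. In the free
algebra we have
\[
x(r_1+3r_2)-yr_2-zr_3=(r_2-r_1)x+r_2y-r_3z,
\]
so this tensor spans $A^{\ac}_3$. By Remark \ref{koszulcase} it defines a cycle, which
means that
\[
\sigma x\otimes(r_1+3r_2)-\sigma y\otimes r_2-\sigma z\otimes r_3
=x\otimes(r_2-r_1)+y\otimes r_2-z\otimes r_3 .
\]
Hence $\sigma(x)=-x$, $\sigma(y)=-y-4x$ and $\sigma(z)=z$. In particular, $\sigma$ is
not semisimple.

\subsection{A Poisson cohomology computation}

Consider polynomial polyvector fields in $x,y,z$, where $\partial_x,\partial_y,
\partial_z$ have weight $-1$ and wedge signs are omitted. Call a multidegree
$(g_x,g_y,g_z)\in\mathbb Z^3$ \emph{even} if $g_z$ and $g_x+g_y$ are both even. Put
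\begin{gather*}
\delta=(x^2+z^2)\partial_x+2xz\partial_z,\qquad
e=x\partial_x+y\partial_y+z\partial_z,\qquad\varphi=x\partial_y,\\
\gamma_m=y^{m+2}\partial_x\partial_y+(m+2)zy^{m+1}\partial_x\partial_z
\qquad(m\ge-2\text{ even}).
\end{gather*}

\begin{lemma}\label{poisson}
The cohomology of the Schouten differential $[\delta\partial_y,-]$ on the span of the
polyvector fields of even multidegree has the basis
\[
1,\quad e,\quad\varphi,\quad e\varphi,\quad\gamma_m,\quad e\gamma_m
\qquad(m\ge-2\text{ even}).
\]
\end{lemma}

\begin{proof}
The vector fields $e$ and $\varphi$ preserve $P=\delta\partial_y$. Write
$\gamma_m=\partial_xX$ with $X=y^{m+2}\partial_y+(m+2)zy^{m+1}\partial_z$. Then
$(\mathcal L_{\partial_x}P)X$ and $\partial_x(\mathcal L_XP)$ both equal
$2(m+2)xzy^{m+1}\partial_x\partial_y\partial_z$. So all the listed elements are
cocycles.

Let $O=k[x,z]$, and let $\Pi=O\oplus\Pi^1\oplus\Pi^2$ be its polyvector fields. The
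full complex has the subcomplex $\Pi[y]\partial_y$, with quotient $\Pi[y]$. On both,
the differential is $\pm\delta\wedge\frac d{dy}$, and the connecting map is
$\pm\mathcal L_\delta$. The coefficients of $\delta$ form a regular sequence. They
generate an ideal $I$ that contains all forms of degree at least three, and $O/I$ has
the basis $1,x,z,x^2$. Thus the cohomology of $\Pi[y]$ is
\[
O\ \oplus\ \Pi^1/O\delta\ \oplus\ (O/I)[y]\,\partial_x\partial_z ,
\]
and $\delta\wedge$ identifies the middle summand with $I\partial_x\partial_z$.

Fix an even weight $m$, and let superscripts $\pm$ denote parity in $z$. Since
$\operatorname{div}\delta=4x$, the connecting map on the even part is, up to signs,
the direct sum of
\begin{align*}
\text{(a)}\quad&\delta:O^+_m\to O^+_{m+1},\\
\text{(b)}\quad&\delta-4x:I^-_{m+3}\to I^-_{m+4},\\
\text{(c)}\quad&0:k\,zy^{m+1}\partial_x\partial_z\to k\,zy^{m+2}\partial_x\partial_z .
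\end{align*}
Terms with a negative exponent are zero, and the targets are to be multiplied by
$\partial_y$. Everything vanishes for $m\le-4$. The target of (c) is represented by
\[
e\gamma_m=-(m+1)\,zy^{m+2}\partial_x\partial_y\partial_z,
\]
and for $m\ge0$ its source is represented by $\gamma_m$. For $m=-2$ the only other
nonzero space is $I_2^-=k\,xz$, which is represented by $\gamma_{-2}$.

It remains to treat (a) and (b) for $m\ge0$. Both spaces in (a) have dimension
$m/2+1$, and both spaces in (b) have dimension $m/2+2$. We have
$\delta(1/(x\pm z))=-1$, so the rational functions killed by $\delta$ form the field
$k(v)$, where $v=(x^2-z^2)/z$. Also $f=z(x^2-z^2)$ satisfies $\delta f=4xf$. Hence the
kernels of (a) and (b) lie in $kv^m$ and $kfv^m$. For $m\ge2$ these functions are not
polynomials, so (a) and (b) are bijective.

For $m=0$, the kernel and cokernel of (a) give $1$ and $\varphi$. The kernel of (b)
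gives $e$, because $\delta\wedge(x\partial_x+z\partial_z)=-f\partial_x\partial_z$. The
image of (b) is spanned by $(\delta-4x)z^3=2xz^3$. So its cokernel is spanned by $xf$,
which corresponds to $\pm e\varphi$.
\end{proof}

\subsection{The Hochschild cohomology}

\begin{proposition}\label{structure}
There is a decomposition $\HH^\bullet(A)=k1\oplus ke\oplus M$, homogeneous in degree
and weight, with $MM=0$, $\{M,M\}=0$ and $eM\subset M$. Moreover,
\[
M=k\upsilon\oplus M'\oplus eM',
\]
where $\upsilon$ spans the part of weight $-3$, the subspace $M'$ is homogeneous, and
multiplication by $e$ is injective on $M'$.
\end{proposition}

\begin{proof}
\emph{Step 1: a spectral sequence.} Filter $A$ by the degree in $y$. The associated
graded algebra is
\[
S=k\langle x,y,z\rangle/(yz+zy,\ xz+zx,\ yx-xy).
\]
As in \cite{Br}, we obtain a multiplicative spectral sequence with
$E_1=\HH^\bullet(S)$. The differential $d_r$ preserves the weight and lowers the
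$y$-degree by $r$. Up to sign, $d_1$ is the bracket with the first-order term of the
product of $A$. The Koszul resolution of $A$ is filtered, with associated graded that
of $S$, so it is filtered homotopy equivalent to the bar resolution. The spectral
sequence can therefore be computed from $\Hom(A^{\ac},A)$. This complex is finite
dimensional in each weight, so the sequence converges to $\HH^\bullet(A)$.

\emph{Step 2: the first page.} The complex $\Hom(S^{\ac},S)$ has a basis of monomials
times products of distinct symbols $\partial_x,\partial_y,\partial_z$. Its part of
multidegree $g\in\mathbb Z_{\ge-1}^3$ is a tensor product of complexes $k\to k$, one
for each variable whose coordinate in $g$ is non-negative. The map in such a factor
vanishes exactly when that variable commutes with the Laurent monomial of multidegree
$g$. So this part is acyclic except in two cases, in both of which its differential
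is zero:
\begin{enumerate}
\item[(i)] $g$ is even;
\item[(ii)] $g_z$ is odd and $g_x=g_y=-1$.
\end{enumerate}
Case (i) accounts for the even weights. Case (ii) accounts for the odd weights, and
has the basis
\[
\upsilon=\partial_x\partial_y\partial_z,\qquad
\gamma_m:=z^{m+2}\partial_x\partial_y,\qquad
e\gamma_m=\pm z^{m+3}\partial_x\partial_y\partial_z\qquad(m\ge-1\text{ odd}).
\]
These classes all have $y$-degree $-1$, so every $d_r$ vanishes in odd weights.

\emph{Step 3: the even weights.} For monomials $a$ and $b$ put
$c(a,b)=(-1)^{\deg_za\,(\deg_xb+\deg_yb)}$. Changing the product $ab$ to $c(a,b)ab$
turns $k[x,y,z]$ into $S$, and it turns the Ore extension $k[x,z][y;\delta]$ into $A$.
Multiplying $f(a_1,\dots,a_p)$ by $\prod_{i<i'}c(a_i,a_{i'})$ identifies the cochains
of even multidegree before and after this change. It respects the differential, the cup
product and the bracket (compare \cite{BW}). By the Hochschild-Kostant-Rosenberg
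theorem, $(E_1,d_1)$ in even weights is therefore the complex of Lemma \ref{poisson}.
So $E_2$ has the basis
\begin{equation}\label{basis}
1,\quad e,\quad\varphi,\quad e\varphi,\quad\upsilon,\quad\gamma_m,\quad e\gamma_m
\qquad(m\ge-2).
\end{equation}
For even $m$, both $\gamma_m$ and $e\gamma_m$ have $y$-degree $m+1$. This excludes
higher differentials in the weights $m\ne0$. In weight zero the $y$-degrees lie
between $-1$ and $1$. A higher differential would have to send $\gamma_0$ or
$e\gamma_0$ into the span of $\varphi$ and $e\varphi$, which the cohomological degrees
forbid. Thus \eqref{basis} is a basis of $\operatorname{gr}\HH^\bullet(A)$.

\emph{Step 4: an involution.} The relations show that $A$ has an anti-automorphism
$a\mapsto a^\circ$ that fixes $x$ and $z$ and sends $y$ to $-y$. On cochains put
\[
f^\circ(a_1,\dots,a_p)=(-1)^{p(p-1)/2}f(a_p^\circ,\dots,a_1^\circ)^\circ .
\]
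This operation preserves the filtration and the bracket, and anticommutes with the
differential. It satisfies $(f\cup g)^\circ=(-1)^{|f||g|}g^\circ\cup f^\circ$. So it
induces an involution of the Gerstenhaber algebra $\HH^\bullet(A)$, which fixes $1$
and $e$.

On $S$, and on $S^{\ac}$ with the sign $(-1)^{p(p-1)/2}$ included, the reversal acts in
multidegree $g$ by $(-1)^{g_y+g_z(g_x+g_y)}$. For a cochain of type (i), the factors
$(-1)^{g_z(g_x+g_y)}$ of its argument and of its value are equal. For a cochain of type
(ii), both are $1$. Hence the involution acts on $E_1$ by the parity of the $y$-degree.
In \eqref{basis}, all elements other than $1$ and $e$ have odd $y$-degree. So the fixed
space of the involution on $\HH^\bullet(A)$ is $k1\oplus ke$.

Let $M$ be the eigenspace for $-1$. Then $eM\subset M$, while $MM$ and $\{M,M\}$ lie in
$k1\oplus ke$. By \eqref{basis}, $M^0=0$ and $\dim M^1=1$. For degree reasons, $MM=0$
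and $\{M,M\}=\{M^1,M^1\}$, and the latter vanishes by antisymmetry. Finally,
\eqref{basis} shows that multiplication by $e$ is an exact differential on
$\operatorname{gr}M$ in every weight other than $-3$. The same then holds on $M$, and
we take for $M'$ a homogeneous complement of its kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowdim}(2)]
Only the BV property remains to be shown. Define
\[
\Delta(1)=\Delta(\upsilon)=0,\qquad\Delta(e)=3,\qquad
\Delta(a)=0,\quad\Delta(ea)=(\wt(a)+3)\,a\quad(a\in M').
\]
Then $\Delta^2=0$ and $\Delta(M)\subset M$. Formula \eqref{homotopy}, with $\ell=3$,
holds on each of $k\upsilon$, $M'$ and $eM'$. This is \eqref{bv} for the pairs $(e,a)$
with $a\in M$. For two elements of $M$, every term of \eqref{bv} vanishes by
Proposition \ref{structure}. The pair $(e,e)$ and the pairs containing $1$ are
immediate. Both sides of \eqref{bv} have the same graded symmetry, so these cases
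suffice, and $\Delta$ is a BV operator.
\end{proof}

\begin{remark}
The Jordan block of $\sigma$ has eigenvalue $-1$. So Theorem \ref{converse}(1) does not
extend to arbitrary eigenvalues. Also, $A$ has the BV property while $A[t;-1]$ does
not, so the property is not preserved by skew polynomial extensions.
\end{remark}

\end{document}
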